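# The critical temperature of the quantum Heisenberg spin glass for large spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study $N$ quantum spins of size $S$ with independent Gaussian Heisenberg couplings of variance $J^2/N$ between all pairs. In 1980 Bray and Moore predicted that this system freezes when the susceptibility of a single, self-consistently determined spin reaches $1/J$. We prove their prediction for all sufficiently large $S$. At and above the resulting temperature $T_c=J\,[S(S+1)/3-1/6+o(1)]$, the spin-glass order parameter vanishes in the macroscopic limit, and the quenched and annealed free energies are given by the same one-spin formula. At every lower positive temperature there is spin-glass order and the two free energies differ. For arbitrary $S$, including $S=1/2$, we reduce the location of the transition to properties of the one-spin equation, which we verify only for large $S$. Since no positive path measure is available, we derive that equation from operator inequalities after coupling the spins to weak probes. An earlier, discontinuous transition is excluded with the help of the Lee–Yang theorem, applied in imaginary time.

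## 1 Introduction and definition of the model

In a spin glass, magnetic moments coupled with random signs freeze below a critical temperature without forming a spatial pattern. For the mean-field model of Sherrington and Kirkpatrick [SK75], whose spins are Ising variables, this temperature is known rigorously from the work of Aizenman, Lebowitz, and Ruelle [ALR87] and of Guerra [G01].

The exchange interaction of real moments couples all three components of the spin operators. The corresponding mean-field model was introduced by Bray and Moore [BM80] and by Sommers [S81]. Its terms do not commute with each other, so the disorder itself is the source of the quantum fluctuations. Sachdev and Ye [SY93] found that such fluctuations can prevent freezing altogether if $SU(2)$ is replaced by $SU(M)$ and $M\to\infty$. Here we treat the original $SU(2)$ model.

Let $\mathbf S$ be the spin operator on $\mathbb C^{2S+1}$, with $S\in\{\frac12,1,\frac32,\dots\}$. We put $\hbar:=[S(S+1)]^{-1/2}$ and $s:=\hbar\mathbf S$. Then $\|s^a\|\le1$ and
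$$s\cdot s=1,\qquad \sum_a s^as^bs^a=(1-\hbar^2)\,s^b. \tag{1.1}$$
With copies $s_1,\dots,s_N$ of $s$ and independent standard Gaussian variables $g_{ij}$, the Hamiltonian is
$$\boxed{H_N:=-\frac1{\sqrt N}\sum_{1\le i<j\le N}g_{ij}\,s_i\cdot s_j} \tag{1.2}$$
Energies are thus measured in units of $JS(S+1)$. Note that $\|s_i\cdot s_j\|\le1$.

We write $\operatorname{tr}$ for the normalized trace of operators and $\operatorname{Tr}$ for the ordinary matrix trace. The operator norm is $\|\cdot\|$, and $|\cdot|$ is the Euclidean or Hilbert–Schmidt norm. At reciprocal temperature $\beta$ let $Z_N:=\operatorname{tr}e^{-\beta H_N}$, with Gibbs expectation $\langle\cdot\rangle$. Our basic quantities are
$$p_N:=\frac1N\mathbb E\ln Z_N\ \le\ p_N^{\rm ann}:=\frac1N\ln\mathbb EZ_N,\qquad r_N:=\mathbb E\big[\langle s_1\cdot s_2\rangle^2\big].$$
The first two are the quenched and annealed *pressures*, that is, the free energies per spin times $-\beta$, up to a constant. The third is the *spin-glass order parameter*.

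Using replicas, Bray and Moore obtained a self-consistency equation for the imaginary-time autocorrelation function of one spin. They located the transition where its solution becomes unstable. The equation has no known closed solution. For $S=1/2$, Monte Carlo computations give $T_c\approx0.14J$ [GR98, KMGP24], while an expansion of the Gibbs potential led Plefka [P06] to dispute the replica value. Apart from the use of replicas, the argument leaves open whether a discontinuous transition precedes the instability.

Our main result, Theorem 6.2, proves the prediction for all sufficiently large $S$. With $\beta_c$ defined by the Bray–Moore criterion, both $r_N$ and $p_N^{\rm ann}-p_N$ tend to zero for $\beta\le\beta_c$, and both stay away from zero for every $\beta>\beta_c$. This holds exactly at each fixed large $S$. Two ingredients are valid for every $S$:

- If the equation has no stable solution, then there is spin-glass order (Theorem 3.1).
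- If all its solutions are isotropic and stable, then the two pressures agree in the limit (Theorem 4.1).

We classify the solutions only for large $S$ (Theorem 5.1), so the case $S=1/2$ is not settled here.

Most rigorous work on quantum spin glasses concerns Ising couplings in a transverse field, where a positive path measure exists. There, Leschke, Rothlauf, Ruder, and Spitzer [LRRS21] treated weak disorder. Order at low temperature was proved in [LMRW21], a Parisi formula in [MW24], and absence of order at high field in [MW26]. For Heisenberg couplings, Crawford [C07] proved concentration and universality of the free energy. For random Pauli Hamiltonians, Bhattacharya [B26] determined the optimal energy of product states.

Closest in method is He's solution [H26] of the fermionic Sachdev–Ye–Kitaev model, which has no glass phase. Our Appendix A adapts the auxiliary degrees of freedom used there. We know of no earlier rigorous determination of a critical temperature for a spin glass with non-commuting random interactions.

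## 2 The Bray–Moore equation and its derivation

In Section 6 we will need two spins per site. So in this section $s$ has $d$ components, where either $d=3$, or $d=6$ and $s=(s',s'')$ is a pair of spins.

A *word* is a formal product $\mathsf A=A_1(u_1)\cdots A_l(u_l)$ of operators of norm at most one, labelled by times in $[0,1[\,\cong\mathbb R/\mathbb Z$. Factors with equal times are regarded as one factor. The symbol $\mathsf T$ arranges the factors by decreasing time and multiplies them.

A *kernel* is a bounded measurable function $K:[0,1]\to\mathbb C^{d\times d}$ with $K(1-\tau)=K(\tau)^\top$. It is extended periodically, and $\bar K:=\int_0^1K$. For a symmetric matrix $A$, a vector $h$, and a word $\mathsf B$ on one site, we put
$$z_{K,A,h}[\mathsf B]:=\operatorname{tr}\mathsf T\,\mathsf B\exp\Big(\frac12\iint s(u)\cdot K(u-v)s(v)\,du\,dv+\int(s\cdot As+h\cdot s)(u)\,du\Big). \tag{2.1}$$
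The exponential stands for its power series. This converges absolutely, uniformly in $S$ and on bounded sets of $(K,A,h)$. On such sets it is continuous in $K\in L^1$. If $z_{K,A,0}[1]\neq0$, then
$$\mathcal G(K,A)^{ab}(\tau):=z_{K,A,0}[s^a(\tau)s^b(0)]\big/z_{K,A,0}[1]$$
extends to a continuous kernel on $[0,1]$.

Let $\mathcal M$ be a selfadjoint linear map on the real symmetric $d\times d$ matrices. It acts on complex matrices through their symmetric parts.

**Definition 2.1.** A *solution* is a continuous kernel $Q$ with $z_{\beta^2Q,\mathcal MQ(0),0}[1]>0$ and
$$Q=\mathcal G\big(\beta^2Q,\mathcal MQ(0)\big), \tag{2.2}$$
such that $\tau\mapsto v^*Q(\tau)v$ is non-negative and convex for each $v\in\mathbb C^d$. For $d=3$ and $\mathcal M=0$, (2.2) is the *Bray–Moore equation*. A solution is *isotropic* if $Q=\gamma\mathbb 1$ with a scalar function $\gamma$. It is *stable* if $\beta\|\bar Q\|\le1$.

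The matrix $\bar Q$ is real, symmetric, and positive semidefinite, and $\beta\bar Q$ is the local susceptibility.

We derive (2.2) for a partially annealed system. Let $0\le t\le\beta^2$, let $g'$ be an independent copy of $g$, and put $\hat P^{ab}:=\frac1{2N}\sum_i(s_i^as_i^b+s_i^bs_i^a)$. Define
$$X:=\frac1{\sqrt N}\sum_{i<j}\big(\sqrt t\,g_{ij}+\sqrt{\beta^2-t}\,g'_{ij}\big)s_i\cdot s_j+\frac N2\operatorname{Tr}(\hat P\mathcal M\hat P). \tag{2.3}$$
The parameters $t$ and $\mathcal M$ may depend on $N$, provided they converge, and $N$ may run through a subsequence. With $\mathbb E'$ the expectation over $g'$, let $Z:=\mathbb E'\operatorname{tr}e^X$ and $\rho:=e^X/Z$. For $u_1>\dots>u_l$ we set
$$\langle\mathsf A\rangle:=\mathbb E'\operatorname{tr}\big(\rho^{1-u_1}A_1\rho^{u_1-u_2}\cdots A_l\rho^{u_l}\big).$$
Time ordering is always understood inside these brackets. By the Hölder inequality for the trace $\mathbb E'\operatorname{tr}$ we have $|\langle\mathsf A\rangle|\le1$. The Duhamel norm is defined by $\|W\|_D^2:=\int_0^1\langle W^*(\tau)W(0)\rangle d\tau$. We also put
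$$\hat Q(u,v):=\frac1N\sum_is_i(u)s_i(v)^\top,\qquad Q(\tau):=\langle\hat Q(\tau,0)\rangle,\qquad P:=\langle\hat P\rangle .$$
By the spectral theorem, $v^*Q(\cdot)v$ is non-negative and convex. Hence the random pair $(Q,P)$ lies in a fixed compact subset of $L^1\times\mathbb R^{d\times d}$. For $d=3$ and $\mathcal M=0$ we write $r_N(t):=\mathbb E[\langle s_1\cdot s_2\rangle^2]$, so that $r_N(\beta^2)=r_N$.

Next we attach probes. Fix $n,\ell\in\mathbb N$ and put $\varepsilon:=\sqrt{n/N}$. For each site $i$, each $k\in\{0,\dots,\ell\}$, and each $b\le d$, we add a two-level system with lowering operator $\alpha_{ikb}$. Let
$$Y:=n\operatorname{Tr}(\Xi\hat P)+\varepsilon\sum_iy_i\cdot s_i+\varepsilon\sum_{i,k,a,b}\big(\Lambda_k^{ab}s_i^a\alpha_{ikb}+\text{adjoint}\big). \tag{2.4}$$
The $y_i$ are standard Gaussian vectors, and their expectation is included in $\mathbb E'$. The real symmetric matrix $\Xi$ and the complex matrices $\Lambda_k-\mathbb 1$ are independent and uniformly distributed in small fixed boxes around $0$. Their expectation is included in $\mathbb E$.

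The *probed system* has the exponent $X+Y-\sum k\,\alpha_{ikb}^*\alpha_{ikb}$. A constant is subtracted so that the uncoupled two-level systems have partition function one. From now on $Z$, $\langle\cdot\rangle$, $Q$, and $P$ refer to the probed system unless stated otherwise, while $r_N(t)$ keeps its meaning. By Lemma A.2, probing changes $\ln Z$ by $O(n)$.

We let first $N$, then $n$, then $\ell$ tend to infinity. The sign $\approx$ means that a difference tends to zero in probability in this iterated limit. A *limit point* is obtained by taking subsequential limits in distribution in the same order.

The *cavity system* arises by deleting site $N$ with its probes, while keeping all coefficients. We mark its quantities with a circle.

**Lemma 2.2 (Adding one site).**

(a) *We have $Z/Z^\circ\ge c>0$. The mean square of $Z/Z^\circ$ with respect to $(g_{iN})_{i<N}$ is bounded.*

(b) *Let $m_i\in\mathbb R^d$, with $|m_i|\le1$, depend on the cavity system only. Suppose that $t=0$ or*
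$$\sup_{v\ \rm real,\ \sum|v_i|^2\le N}\Big\|\frac1N\sum_{i<N}v_i\cdot(s_i-m_i)\Big\|_D^\circ\approx0. \tag{2.5}$$
*Put $q:=\frac1N\sum m_im_i^\top$ and $h:=\sqrt{t/N}\sum g_{iN}m_i$. Let $\mathsf B$ be a word on site $N$ and $\mathsf A$ a word on the other spins. Then the mean square, with respect to $(g_{iN})$, of*
$$\frac Z{Z^\circ}\langle\mathsf{BA}\rangle-z_{\beta^2Q^\circ-tq,\,\mathcal MP^\circ,\,h}[\mathsf B]\,\langle\mathsf A\rangle^\circ \tag{2.6}$$
*is $\approx0$, uniformly over $\mathsf A$ with given times.*

*Proof.* Site $N$ is coupled to the rest by
$$V=\frac1{\sqrt N}\sum_{i<N}\big(\sqrt t\,g_{iN}+\sqrt{\beta^2-t}\,g'_{iN}\big)s_i\cdot s_N+s_N\cdot(\mathcal M\hat P^\circ)s_N+V',$$
where $\|V'\|=O(\varepsilon)(1+|y_N|)$. The lower bound in (a) is the Peierls–Bogolyubov inequality, since $\operatorname{tr}s_N=0$.

We expand $(Z/Z^\circ)\langle\mathsf{BA}\rangle$ in its Dyson series with respect to $V$ and evaluate Gaussian expectations by Wick's rule. Each contraction produces an average over one site index, and all correlations are bounded. The term of order $k$ therefore has root mean square at most $C^k\sqrt{(2k-1)!!}/k!$. This completes (a). It also allows us to drop $V'$ and to argue term by term.

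For $t=0$ the hypothesis (2.5) plays no role. Otherwise it gives, by Lemma A.1 and duality in $v$,
$$\sup_{\mathsf A'}\frac1N\sum_i\big|\langle(s_i(u)-m_i)\mathsf A'\rangle^\circ\big|^2\approx0. \tag{2.7}$$
Here $\mathsf A'$ runs through all words whose times keep a fixed positive distance from $u$.

Consider now the mean square of the first term in (2.6). It involves two copies of the cavity system, and three kinds of factors occur.

- A contraction within one copy inserts $\beta^2\hat Q^\circ(u,v)$. With all times but $v$ fixed, the trace over site $N$ is a bounded function of $v$ that does not depend on $N$. By Lemma A.2(b) we may replace the insertion by $\beta^2Q^\circ(u-v)$.
- By the same lemma we may replace $\hat P^\circ$ by $P^\circ$.
- By (2.7) and the Schwarz inequality, a contraction between the copies may be replaced by $tq$.

These estimates are uniform in the remaining factors, so we can apply them one after another. The required separation of times holds almost everywhere, and dominated convergence takes care of the remaining time integrals.

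In the second term of (2.6), contractions of $h$ with itself restore the kernel $\beta^2Q^\circ$. Contractions of $h$ with the other copy give $tq$, either exactly or by (2.7). So the two squares and the mixed products all agree up to errors $\approx0$. This proves (b). ∎

**Proposition 2.3 (Self-consistency and factorization).** *Suppose either that (I) $t=0$, or that (II) $d=3$, $\mathcal M=0$, and $r_N(t)\to0$.*

(a) *At every limit point of $(Q,P)$, almost surely, $Q$ is a solution of (2.2) and $P=\operatorname{Re}Q(0)$.*

(b) *For words $\mathsf B_1,\dots,\mathsf B_k$ on distinct sites, $\langle\mathsf B_1\cdots\mathsf B_k\rangle\approx\prod_j\langle\mathsf B_j\rangle$. Moreover, $\langle s_j(u)s_j(v)^\top\rangle\approx Q(u-v)$ and $\operatorname{Re}\langle s_js_j^\top\rangle\approx P$. In case (II), also $\langle s_j\rangle\approx0$.*

*Proof.* We first verify (2.5) in case (II), with $m_i=0$. Put $W_v:=\frac1N\sum v_i\cdot s_i$, and let $\langle\cdot\rangle_0$ be the unprobed $N$-spin state, with partition function $Z_0$. Rotation invariance gives $\langle s_i^as_j^b\rangle_0=\delta^{ab}\langle s_i\cdot s_j\rangle_0/3$ for $i\ne j$. Bounding an operator norm by the Hilbert–Schmidt norm, we get
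$$\mathbb E\sup_v\langle W_v^2\rangle_0^2\le r_N(t)+O(1/N)\to0 .$$
Let $D$ be the relative entropy of the probed cavity state with respect to $\langle\cdot\rangle_0$. Here both states are completed by free factors for the variables they lack. Then $D=\langle Y^\circ\rangle^\circ+\ln(Z_0/Z^\circ)$, so $\mathbb ED=O(n)$ by Lemmas A.2(a) and 2.2(a). For the spectral projection $\Pi$ onto $\{|W_v|>\delta\}$, monotonicity of relative entropy yields
$$\langle\Pi\rangle^\circ\le\frac{D+\ln2}{\ln(1/\langle\Pi\rangle_0)} .$$
Since $W_v$ is bounded, $\sup_v\langle W_v^2\rangle^\circ\approx0$. This implies (2.5) and $\langle s_1\rangle^\circ\approx0$.

In both cases Lemma 2.2 now gives
$$\langle\mathsf{BA}\rangle\approx\frac{z[\mathsf B]}{z[1]}\langle\mathsf A\rangle^\circ,\qquad z:=z_{\beta^2Q^\circ,\mathcal MP^\circ,0},$$
and $z[1]\ge c$ at every limit point. The choice $\mathsf B=1$ shows that $\langle\mathsf A\rangle\approx\langle\mathsf A\rangle^\circ$. In particular, $(Q,P)\approx(Q^\circ,P^\circ)$. Iteration gives the factorization.

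Finally, $\langle s_j(\tau)s_j(0)^\top\rangle\approx\mathcal G(\beta^2Q,\mathcal MP)(\tau)$ holds for $j=N$, and hence by symmetry for each $j$. This includes equal times. Averaging over $j$ proves the remaining claims. ∎

**Remark 2.4.** (i) Case (I) shows that solutions always exist.

(ii) For $t=0$, Gaussian integration by parts and part (b) give
$$\frac{\partial}{\partial\beta}\frac{\ln Z}N=\frac{\beta(N-1)}{2N}\int_0^1\big\langle(s_1\cdot s_2)(\tau)(s_1\cdot s_2)(0)\big\rangle d\tau\approx\frac\beta2\int_0^1\operatorname{Tr}(QQ^\top). \tag{2.8}$$
Whenever the limit point is unique at each temperature, integration over $\beta$ yields the limit of the unprobed annealed pressure.

## 3 Spin-glass order in the absence of a stable solution

**Theorem 3.1 (Instability implies order).** *Let $S$ and $\beta>0$ be arbitrary. If the Bray–Moore equation has no stable solution, then*
$$\liminf_{N\to\infty}r_N>0\qquad\text{and}\qquad\liminf_{N\to\infty}\,(p_N^{\rm ann}-p_N)>0 .$$

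*Proof.* In the unprobed system, differentiation with respect to $t$ and Gaussian integration by parts give
$$p_N^{\rm ann}-p_N=\frac{N-1}{4N}\int_0^{\beta^2}r_N(t)\,dt .$$
If either claim fails, there are thus $t=t_N\to\beta^2$ with $r_N(t_N)\to0$ along a subsequence. We are then in case (II) of Proposition 2.3. It suffices to show that its limit points are stable.

The matrix $\chi_{ij}:=\int_0^1\langle s_i(\tau)\cdot s_j(0)\rangle d\tau$ is positive semidefinite, with $\chi_{ii}\le1$ and $\chi_{12}\approx0$. Hence $|\chi|/N\approx0$. Let $G$ be the symmetric matrix with entries $g_{ij}/\sqrt N$ and zero diagonal. Let $(G_k)_{ij}$ be the sum of $G_{i_0i_1}\cdots G_{i_{k-1}i_k}$ over all self-avoiding walks from $i_0=i$ to $i_k=j$. We compute $N^{-1}\mathbb E\operatorname{Tr}(G_k\chi)$ and then bound it.

By symmetry this quantity equals
$$(1+o(1))\,N^{k/2}\,\mathbb E[g_{12}g_{23}\cdots g_{k,k+1}\,\chi_{1,k+1}].$$
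We integrate by parts in the $k$ Gaussian variables. If all derivatives act on the numerator of $\chi_{1,k+1}$, we obtain $t^{k/2}$ times the expectation of
$$\sum_a\int\Big\langle s_1^a(u_0)\prod_{j=1}^k(s_j\cdot s_{j+1})(u_j)\ s^a_{k+1}(u_{k+1})\Big\rangle du_0\cdots du_{k+1}\approx\operatorname{Tr}\bar Q^{k+1}.$$
Here we used Proposition 2.3(b). Each of the other terms contains the correlation of a non-empty set of bonds of the path. Some spin occurs in it exactly once, so the term is $\approx0$.

For the bound we claim that
$$GG_k=G_{k+1}+G_{k-1}+E_k,\qquad \mathbb E|E_k|^2=O(1).$$
Indeed, the prepended step starts either outside the walk, or at $i_1$, or at a later vertex.

- The first case gives $G_{k+1}$.
- The second gives the walks of $G_{k-1}$, each multiplied by a sum of $N-O(1)$ squared entries of $G$. This sum deviates from $1$ by $O(N^{-1/2})$ in mean square.
- The third gives $O(N^{k+1})$ products of $k+1$ distinct entries.

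In $\mathbb E|E_k|^2$, only pairs of walks with the same edges of odd multiplicity contribute. The claim follows by counting them.

The Chebyshev polynomials $U_k(G/2)$ of the second kind obey the same recursion without $E_k$. Also $\|G\|\to2$ in every $L^p$. Hence $|G_k-U_k(G/2)|$ is bounded in $L^{3/2}$. Since $|\chi|/N\le1$ and $|\chi|/N\approx0$, we may replace $G_k$ by $U_k(G/2)$. Positivity of $\chi$ gives $|\operatorname{Tr}(U_k(G/2)\chi)|\le N\|U_k(G/2)\|$, and $|U_k|\le k+1$ on $[-1,1]$. At every limit point we conclude that
$$\beta^k\,\mathbb E\operatorname{Tr}\bar Q^{k+1}\le k+1\qquad(k\in\mathbb N).$$
This forces $\beta\|\bar Q\|\le1$ almost surely. ∎

**Remark 3.2.** The relation between walks without backtracking and Chebyshev polynomials is standard in random-matrix theory; see [FS10].

## 4 The macroscopic free energy when all solutions are stable

**Theorem 4.1 (Stability implies equality of the pressures).** *Let $S$ and $\beta>0$ be arbitrary. If every solution of the Bray–Moore equation is isotropic and stable, then $p_N^{\rm ann}-p_N\to0$.*

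*Proof.* We take $d=3$, $\mathcal M=0$, and $t=\beta^2$, and modify the probed system in two ways.

First, we write $y_i=y_i(1)$ with independent Brownian motions. We choose $\theta$ uniformly in $[0,1]$ and treat $y_i(\theta)$ as part of the disorder. Only the later increments remain in $\mathbb E'$.

Second, at given $(\Xi,\Lambda,\theta)$ we weight the law of the disorder by the normalized density proportional to $Z$. We denote the resulting expectation by $\mathbb E^*$, and $\approx$ now refers to it. Averaging $\langle\cdot\rangle$ over the weighted disorder gives the annealed state, that is, the one with $t=0$. Put $m_i:=\langle s_i\rangle$ and $q:=\frac1N\sum m_im_i^\top$.

*Step 1: Lemma 2.2 applies.* As a function of $\theta$, the vector $m_i$ is a martingale under $\mathbb E^*$, and $|m_i|\le1$. Its derivative with respect to $y_j(\theta)$ is $\varepsilon C_{ij}$, where $C$ is the matrix of truncated Duhamel correlations of the spins. The Itô isometry gives $\varepsilon^2\mathbb E^*|C|^2\le N$, that is,
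$$\mathbb E^*|C|^2/N^2\le1/n .$$
Applied to the cavity system, this is (2.5) with the vectors $m_i^\circ$.

A squared Duhamel norm in the annealed state is the weighted mean of the squared norms at fixed disorder. So the variance bound (A.2) holds under $\mathbb E^*$, with the annealed expectations as centres. Hence Lemma A.2(b) holds with the *annealed* kernel, which we denote by $Q$ in this proof.

By Lemma 2.2(a), the weighted laws that the cavity disorder inherits from the two systems have bounded densities with respect to each other. The field $\varepsilon y_N(\theta)$ belongs to the negligible term $V'$. Thus (2.6) holds with $m_i^\circ$ and $Q$.

*Step 2: the overlap vanishes.* Taking $\mathsf B=1$ and $\mathsf A=s_i^a$ in (2.6) gives $m_i\approx m_i^\circ$, and hence $q\approx q^\circ$. Consider a limit point of $(Q,q)$. By Proposition 2.3 and the hypothesis, $Q=\gamma\mathbb 1$ with $\beta\bar\gamma\le1$.

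At fixed disorder, $\langle\hat Q(\tau,0)\rangle-q$ is positive semidefinite. By Lemma A.2(b) with $\mathsf A=1$, this gives $\|q\|\le\min\gamma$ in the limit.

We use the functions $L_\Sigma$ and $\Phi$ of Appendix B, with $K=\beta^2Q$ and $\Sigma=\beta^2q$. Given the cavity system, (2.6) identifies the limiting law of $h$: it has density $L_\Sigma$ with respect to the centred Gaussian law of covariance $\Sigma$. It also gives $m_N\approx\nabla\ln L_\Sigma(h)$. So the conditional mean of $m_Nm_N^\top$ tends to $\Phi(\beta^2q)$.

By symmetry of the sites, $\mathbb E^*[F(Q,q)(q-m_Nm_N^\top)]=0$ for every bounded continuous $F$. Therefore
$$q=\Phi(\beta^2q)$$
almost surely at the limit point. If $q\ne0$, Lemma B.2 would give $\|q\|<\beta^2\bar\gamma^2\|q\|\le\|q\|$. Hence $q\approx0$. By (2.6) once more, $\langle s_1\cdot s_N\rangle\approx m_1\cdot m_N\approx0$.

*Step 3: return to the Gaussian law.* Let $\tilde Z(g)$ be the probed partition function with the fields $y_i$ fully averaged. At given probe parameters, let $D:=\mathbb E^*\ln(\tilde Z/\mathbb E\tilde Z)\ge0$. This is the relative entropy of the weighted law of $g$ with respect to the Gaussian law. The Gaussian logarithmic Sobolev inequality [G75] and the Jensen inequality give
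$$D\le\tfrac12\,\mathbb E^*|\nabla_g\ln\tilde Z|^2\le\tfrac14\beta^2N\,\mathbb E^*[\langle s_1\cdot s_2\rangle^2].$$
Thus $D/N\approx0$. The function $\ln\tilde Z$ has Lipschitz constant at most $\beta\sqrt{N/2}$, as in [C07] and [LRRS21, App. C]. Gaussian concentration and the entropy inequality therefore yield
$$\ln\mathbb E\tilde Z-\mathbb E\ln\tilde Z\le\mathbb E^*\ln\tilde Z-\mathbb E\ln\tilde Z\le\beta\sqrt{ND}.$$
Since $\ln\tilde Z=\ln Z_N+O(n)$, the theorem follows. ∎

**Remark 4.2.** For classical spins the weighted law is known as the planted model. Its use for comparing quenched and annealed pressures is developed in [CKPZ18]. The martingale in Step 1 is the one of stochastic localization [E20].

## 5 The Bray–Moore equation for large spin

As $S\to\infty$, the normalized trace of a monomial in $s$ converges to the mean of the same monomial in a uniformly distributed unit vector $\omega$. For $d=6$, $\omega$ is a pair of independent unit vectors. By dominated convergence in (2.1), $\mathcal G$ tends to the map
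$$\mathcal G_\infty(K,A):=\frac{\int\omega\omega^\top e^{\omega\cdot(\bar K/2+A)\omega}\,d\omega}{\int e^{\omega\cdot(\bar K/2+A)\omega}\,d\omega}, \tag{5.1}$$
whose values are constant kernels. With the supremum norm on kernels, the convergence is uniform on a complex neighbourhood of any bounded set on which $\bar K$ and $A$ are real. The maps are analytic there. By the Cauchy estimates, all their derivatives converge as well.

We write $A_0$ for the traceless part of a symmetric $3\times3$ matrix $A$.

**Theorem 5.1 (The solutions for large spin).** *The following holds for all sufficiently large $S$.*

(a) *For $\beta\le7/2$ the Bray–Moore equation has exactly one solution. It is isotropic, $Q=\gamma_\beta\mathbb 1$, and analytic in $\beta$. Moreover,*
$$\lim_{N\to\infty}p_N^{\rm ann}=p(\beta):=\ln z_{\beta^2\gamma_\beta\mathbb 1,0,0}[1]-\frac{3\beta^2}4\int_0^1\gamma_\beta^2 . \tag{5.2}$$

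(b) *The equation $\beta\bar\gamma_\beta=1$ has exactly one root $\beta_c$ in $[0,7/2]$. The solution is stable for $\beta\le\beta_c$. There is no stable solution for any $\beta>\beta_c$.*

(c) *As $S\to\infty$, we have $1/\beta_c=1/3-\hbar^2/6+o(\hbar^2)$.*

*Proof.* (a) The limiting equation $Q=\mathcal G_\infty(\beta^2Q,0)$ is the Maier–Saupe equation with intensity $\beta^2/2$. For intensities below $6.73$, its only real solution is $\mathbb 1/3$ [LZZ05, FS05]. This covers $\beta\le7/2$. Our solutions are bounded, because $\operatorname{Tr}Q(\tau)\le\operatorname{Tr}Q(0)=1$. By (5.1) and compactness, they all tend to $\mathbb 1/3$ as $S\to\infty$, uniformly in $\beta\le7/2$.

At $\mathbb 1/3$, the derivative of the limiting map is $\delta Q\mapsto\frac{\beta^2}{15}(\overline{\delta Q})_0$. Since $\beta^2<15$, it does not have the eigenvalue one. By the implicit-function theorem there is, for large $S$, exactly one fixed point in an $S$-independent ball around $\mathbb 1/3$. It is analytic in $\beta$ and tends to $\mathbb 1/3$ together with its $\beta$-derivatives.

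By Remark 2.4(i) this fixed point is a solution. By uniqueness and rotation covariance it is isotropic. Equation (2.8) identifies the derivative of the limiting pressure as $\frac32\beta\int\gamma_\beta^2$. By (2.2), the function $p$ has the same derivative, and both vanish at $\beta=0$.

(b) The function $\beta\bar\gamma_\beta$ tends to $\beta/3$ in $C^1[0,7/2]$. This settles the range $\beta\le7/2$.

For larger $\beta$ we use a sum rule. Consider the series for $z[s(\tau)\cdot s(0)]-z[1]$. By (1.1), the terms without a spin operator in $]0,\tau[$ cancel, and those with exactly one acquire the factor $-\hbar^2$. The remaining terms are $O(\tau^2)$. So every solution satisfies
$$\frac d{d\tau}\operatorname{Tr}Q\Big|_{\tau=0+}=-\hbar^2\beta^2\int_0^1\operatorname{Tr}(QQ^\top).$$
We have $|\operatorname{Tr}(QQ^\top)|\le(\operatorname{Tr}Q)^2\le\operatorname{Tr}Q$. Convexity then gives
$$1\ge\operatorname{Tr}Q(\tau)\ge1-\hbar^2\beta^2\tau\operatorname{Tr}\bar Q . \tag{5.3}$$
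Suppose that $\beta\ge7/2$ and $Q$ is stable, so that $\beta\operatorname{Tr}\bar Q\le3$. We integrate (5.3) up to $\tau=7/(4\beta)\le1/2$ and use the symmetry $\tau\leftrightarrow1-\tau$. The result is $\beta\operatorname{Tr}\bar Q\ge\frac72-\frac{147}{16}\hbar^2$, which is a contradiction for large $S$.

(c) By (5.3), $\gamma_\beta=1/3+O(\hbar^2)$ uniformly. The derivative of $\operatorname{Tr}\mathcal G$ tends to zero, because $\operatorname{Tr}\mathcal G_\infty=1$. In computing $\bar\gamma_\beta$ up to $o(\hbar^2)$, we may therefore replace the kernel $\beta^2\gamma_\beta$ by the constant $\kappa=\beta^2/3$.

A constant kernel amounts to a static Gaussian field. Hence, by the Euler–Maclaurin formula,
$$z_{\kappa\mathbb 1,0,0}[1]=\frac1{2S+1}\sum_{j=-S}^S(1+\kappa\hbar^2j^2)e^{\kappa\hbar^2j^2/2}=\exp\Big(\frac\kappa2-\frac{\hbar^2\kappa^2}{24}+O(\hbar^4)\Big),$$
locally uniformly in complex $\kappa$. Applying $\frac23\partial_\kappa\ln$ gives $\bar\gamma_\beta=\frac13-\frac{\hbar^2\kappa}{18}+o(\hbar^2)$. At $\beta_c$ we have $\kappa\to3$. ∎

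## 6 Absence of spin-glass order and the phase diagram for large spin

It remains to show that $r_N\to0$ for $\beta\le\beta_c$. As in [T11, Ch. 11] and [LRRS21, Sec. 6], we use a second moment with an additional attraction between the two replicas. We also penalize quadrupolar order, which could otherwise lock the replicas along a common axis.

For $d=3$ let $\Theta:=|\hat P_0|^2$, a positive operator. For $d=6$ we denote the diagonal blocks of $\hat P$ by $\hat P'$ and $\hat P''$, with associated operators $\Theta'$ and $\Theta''$. The off-diagonal block is the overlap $\hat R:=\frac1N\sum_is_i's_i''^\top$. The *doubled system* is (2.3) with $d=6$, $t=0$, and last term
$$-\mu N(\Theta'+\Theta'')+x_NN|\hat R|^2,\qquad 0\le x_N\to0 .$$

**Lemma 6.1 (The replicas decouple).** *There is $\mu>0$ such that, for all sufficiently large $S$ and all $\beta\le\beta_c$, the only limit point of $Q$ in the doubled system is $\gamma_\beta\mathbb 1$.*

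*Proof.* *Step 1: a classical inequality.* Let $\pi$ be a law of two unit vectors $\omega=(\omega',\omega'')$, with relative entropy $D(\pi)$ with respect to the uniform law. Let $P:=\int\omega\omega^\top d\pi$ have the blocks $P'$, $P''$, and $R$. Define
$$\mathcal F(\pi):=\tfrac14\beta^2|P|^2-\mu(|P_0'|^2+|P_0''|^2)-D(\pi).$$
We claim that, for some $\mu\ge7$, some $c>0$, and all $\beta\le3$,
$$\mathcal F(\pi)\le\beta^2/6-c\,|P-\mathbb 1/3|^4. \tag{6.1}$$
The uniform law gives the value $\beta^2/6$.

We apply the entropy inequality to the function $9\,\omega'\cdot R\omega''$, conditionally on $\omega'$. Since $\ln(\sinh r/r)\le r^2/6-c_0r^4$ on $[0,9]$, we get
$$D(\pi)\ge9|R|^2-\tfrac{27}2y+c_1y^2,\qquad y:=\operatorname{Tr}(R^\top P'R)=\tfrac13|R|^2+e .$$
Here $|e|\le|P_0'||R|^2$ and $|R|\le1$. Also $|P|^2=\frac23+|P_0'|^2+|P_0''|^2+2|R|^2$. Consequently,
$$\mathcal F(\pi)-\tfrac{\beta^2}6\le-(\mu-\tfrac94)(|P_0'|^2+|P_0''|^2)+\tfrac{27}2|P_0'||R|^2+c_1|P_0'|^2-\tfrac{c_1}{18}|R|^4 .$$
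For large $\mu$ this gives (6.1). We fix such a $\mu$.

*Step 2: localization.* We use Lieb's inequalities [L73]. They place $\operatorname{tr}e^X$ between the classical partition functions of the lower and upper coherent-state symbols of $X$. The symbols of $s$ are $(S/(S+1))^{\pm1/2}\omega$. Those of $s^as^b$ are $\omega^a\omega^b+O(1/S)$.

Add the term $\eta N|\hat P-\mathbb 1/3|^2$ to $X$, where $0\le\eta\le1$. After the Gaussian average, the theorems of Sanov and Varadhan show that the annealed pressure equals
$$\sup_\pi\big(\mathcal F(\pi)+\eta|P-\mathbb 1/3|^2\big)+O(1/S)+o(1).$$
Because $\beta_c=3+O(S^{-2})$, (6.1) shows that this is $\beta^2/6+O(\eta^2)+O(1/S)+o(1)$. By convexity in $\eta$, every limit point of the probed system satisfies $\eta|P-\mathbb 1/3|^2\le C(\eta^2+1/S)$. We choose $\eta=S^{-1/2}$.

By (2.2) and (5.1), the kernel $Q$ is uniformly close to a constant, and hence to $P$. So all limit points tend to $\mathbb 1/3$ as $S\to\infty$, uniformly in $\beta\le\beta_c$.

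*Step 3: local analysis.* Let $\Pi Q$ be the upper right block of $\bar Q$, and put $\iota(B):=\left(\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right)$. In terms of the real matrix $B:=\beta^2\Pi Q$ and the kernel $w:=Q-\iota(\Pi Q)$, equation (2.2) reads
$$w=(1-\iota\Pi)\,\mathcal G,\qquad B=\beta^2\,\Pi\mathcal G,\qquad\text{where }\ \mathcal G=\mathcal G\big(\beta^2w+\iota(B),\mathcal Mw(0)\big). \tag{6.2}$$
We first treat $B$ as a parameter. For $S=\infty$, at $B=0$ and $w=\mathbb 1/3$, the $w$-derivative of $(1-\iota\Pi)\mathcal G$ has finite rank. Its only non-zero eigenvalue is $-\nu/15$, where $\nu:=4\mu-\beta^2\ge15$.

For large $S$, the first equation in (6.2) therefore has a unique solution $w(B)$ in an $S$-independent neighbourhood. It is analytic and converges with all derivatives as $S\to\infty$. Moreover, $w(0)=\gamma_\beta\mathbb 1$. Put $\Gamma(B):=\operatorname{Tr}(B^\top\Pi\mathcal G)$, evaluated at $w(B)$.

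At $B=0$ the two spins are independent, isotropic, and invariant under separate time translations. This has three consequences.

- The first-order response of $\mathcal G$ to $B$ is $\bar\gamma_\beta^2\iota(B)$. Hence $w(B)-w(0)=O(|B|^2)$.
- The derivative of $\Pi\mathcal G$ with respect to $w$ vanishes. For diagonal blocks this holds because both spins have mean zero. For the off-diagonal block it holds because $\Pi w=0$.
- The second derivative of $\Pi\mathcal G$ with respect to $B$ vanishes. It is built from the third moments of $\int s(u)\,du$. These form a symmetric, rotation-invariant tensor of rank three, which is zero.

Therefore $\Gamma(B)=\bar\gamma_\beta^2|B|^2+\Gamma_4(B)+O(|B|^5)$, uniformly in $S$ and $\beta$. The quartic form $\Gamma_4$ converges to its classical counterpart, which we now compute.

The classical weight is
$$\exp\big(\omega'\cdot B\omega''+\tfrac12\omega'\cdot A'\omega'+\tfrac12\omega''\cdot A''\omega''\big),\qquad A'=-\nu P_0',\quad A''=-\nu P_0''.$$
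Put $b:=(BB^\top)_0$, and count $A'$ and $A''$ as quantities of second order. Up to fourth order, the logarithm of the integral of the weight is
$$\frac{|B|^2}{18}-\frac{|B|^4}{1620}+\frac{|b|^2}{900}+\frac{\operatorname{Tr}(A'BB^\top+A''B^\top B)}{90}+\frac{|A'|^2+|A''|^2}{60}.$$
To leading order this gives $P_0'=A'/15+b/45$, and hence $A'=-\vartheta b/3$ with $\vartheta:=\nu/(15+\nu)\ge1/2$. The same holds for $A''$, with $B^\top B$ in place of $BB^\top$. Applying $B\cdot\partial_B$ at fixed $A'$ and $A''$, we find
$$\lim_{S\to\infty}\Gamma_4(B)=-\frac{|B|^4}{405}+\Big(\frac1{225}-\frac{2\vartheta}{135}\Big)|b|^2\le-\frac{|B|^4}{405}.$$
For large $S$ it follows that $\Gamma(B)<\bar\gamma_\beta^2|B|^2$ for all $B\ne0$ in an $S$-independent ball. By Step 2, every limit point lies in the region considered.

The second equation in (6.2) requires $|B|^2=\beta^2\Gamma(B)$. Since $\beta\bar\gamma_\beta\le1$, we get $B=0$ and $Q=w(0)$. ∎

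**Theorem 6.2 (The Bray–Moore criterion for large spin).** *There is $S_0$ such that the following holds for every $S\ge S_0$, with $p$ and $\beta_c$ from Theorem 5.1.*

(a) *If $\beta\le\beta_c$, then $\lim p_N=\lim p_N^{\rm ann}=p(\beta)$ and $\lim r_N=0$.*

(b) *If $\beta>\beta_c$, then $\liminf r_N>0$ and $\liminf\,(p_N^{\rm ann}-p_N)>0$.*

*Proof.* Part (b) and the statement on the pressures follow from Theorems 3.1, 4.1, and 5.1.

For $r_N$ we use the following observation twice. Let $\pi_N(x)$ be the unprobed annealed pressure after adding $xN\mathcal O$ to (2.3), where $\mathcal O=\Theta$ or $\mathcal O=|\hat R|^2$. Let $x_N\to0$ and $Nx_N\to\infty$. Convexity in the probed system gives
$$\pi_N(x_N)-\pi_N(0)\le x_N\,\mathbb E\langle\mathcal O\rangle_{x_N}+O(n/N).$$
If $\gamma_\beta\mathbb 1$ is the only limit point, then $\langle\mathcal O\rangle_{x_N}\approx0$ by Proposition 2.3. In that case
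$$\pi_N(x_N)\le\pi_N(0)+o(x_N). \tag{6.3}$$

First take $d=3$ and $\mathcal O=\Theta$. Then (6.3) holds by Theorem 5.1(a). Write $\langle\cdot\rangle_0$ for the Gibbs state of (1.2). The Peierls–Bogolyubov and Jensen inequalities give
$$x_N\,\mathbb E\langle\Theta\rangle_0\le\pi_N(x_N)-p_N\le p_N^{\rm ann}-p_N+o(x_N).$$
Letting $x_N$ tend to zero slowly enough, we obtain $\mathbb E\langle\Theta\rangle_0\to0$.

Next take the doubled system and $\mathcal O=|\hat R|^2$. Now (6.3) holds by Lemma 6.1. At $\beta=0$ we have $\pi_N(0)\to0$, because $\Theta\ge0$ and $\operatorname{tr}\Theta=O(1/N)$. Lemma 6.1 and (2.8) then give $\pi_N(0)\to2p(\beta)$ for $\beta\le\beta_c$.

We use two copies of $\langle\cdot\rangle_0$ as a trial state. Since $|\hat R|^2=N^{-2}\sum_{i,j}(s_i'\cdot s_j')(s_i''\cdot s_j'')$, this yields
$$2p_N-2\mu\,\mathbb E\langle\Theta\rangle_0+x_N\frac{N-1}Nr_N\le\pi_N(x_N)\le\pi_N(0)+o(x_N).$$
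A sufficiently slow choice of $x_N$ gives $r_N\to0$. ∎

**Remark 6.3.** (i) For the Hamiltonian $-JN^{-1/2}\sum_{i<j}g_{ij}\,\mathbf S_i\cdot\mathbf S_j$, Theorem 5.1(c) reads
$$T_c=J\Big(\frac{S(S+1)}3-\frac16+o(1)\Big)\qquad(S\to\infty).$$

(ii) The function $p$ is analytic beyond $\beta_c$, whereas the quenched pressure departs from it there. Hence every subsequential limit of $p_N$ fails to be analytic at $\beta_c$.

(iii) For $\beta\le\beta_c$, Gaussian concentration and the Borel–Cantelli lemma show that $N^{-1}\ln Z_N\to p(\beta)$ almost surely.

## 7 Concluding remarks and open problems

We have determined the critical temperature of (1.2) for all but finitely many values of $S$. We have not computed $S_0$.

For the remaining values, Theorems 3.1 and 4.1 leave a problem about one spin. One has to show that all solutions of the Bray–Moore equation are isotropic and stable up to some $\beta_c$, and that none is stable beyond it. The two pressures would then separate exactly at $\beta_c$, with spin-glass order for $\beta>\beta_c$. For $S=1/2$, the computations in [GR98, KMGP24] are consistent with this picture within the isotropic class. A proof must exclude anisotropic solutions as well.

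The vanishing of $r_N$ for small $S$ would need a further argument. Our penalty $\Theta$ is of no use for $S=1/2$, where it vanishes identically. Finally, our results give neither the value of the free energy nor the distribution of the overlap below the critical temperature.

## Appendix A Factorization by weak probes

Enforcing concentration by a small random perturbation is familiar from classical spin glasses [GG98]. The use of auxiliary operators with many frequencies, whose propagators span a dense set of test functions, is taken from [H26]. Our probes are two-level systems. They change the logarithm of the partition function by an amount that stays bounded as $N\to\infty$, as case (II) of Proposition 2.3 requires.

Put $\|W\|_p:=\big(\mathbb E'\operatorname{tr}|\rho^{1/2p}W\rho^{1/2p}|^p\big)^{1/p}$, where $|\cdot|$ here denotes the operator modulus.

**Lemma A.1 (Replacing one factor).** *Let $p\ge2$ be an integer. If all times of the word $\mathsf A$ have distance at least $1/(2p)$ from $u$ on the circle, then*
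$$|\langle W(u)\mathsf A\rangle|\le\|W\|_D^{1/(p-1)}\,\|W\|_{2p}^{1-1/(p-1)}.$$
*Moreover, $\|W\|_{2p}\le\|W\|$.*

*Proof.* The Hölder inequality bounds the left-hand side by $\|W\|_p$, and it also gives the last claim. The three-lines theorem interpolates $\|W\|_p$ between $\|W\|_2$ and $\|W\|_{2p}$. Finally, $\|W\|_2^2=\langle W^*(1/2)W(0)\rangle\le\|W\|_D^2$ by convexity in time. ∎

**Lemma A.2 (Effect of the probes).** *The following holds in the probed system and in its cavity system, with constants that may depend on $\ell$.*

(a) *We have $\langle Y\rangle=O(n)$, and probing changes $\ln Z$ by $O(n)$, uniformly in the disorder.*

(b) *Fix a time $u$, a bounded measurable function $f$, and $\delta>0$. Uniformly over words $\mathsf A$ on the spins whose times have distance at least $\delta$ from $u$,*
$$\int_0^1f(\tau)\big\langle(\hat Q(u,u-\tau)-Q(\tau))\,\mathsf A\big\rangle d\tau\approx0,\qquad\big\langle(\hat P(u)-P)\,\mathsf A\big\rangle\approx0 .$$

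*Proof.* Put $W_k^{ab}:=(N\varepsilon)^{-1}\sum_is_i^a\alpha_{ikb}$. The last term of (2.4) is then $n\sum(\Lambda_k^{ab}W_k^{ab}+\text{adjoint})$.

In a correlation containing $\alpha_{ikb}$ once, we expand in the coupling of this one two-level system. That coupling has norm $O(\varepsilon)$. The zeroth order vanishes, and the first order contains the free propagator. As a matrix identity we obtain
$$\langle W_k(u)\mathsf A\rangle=\int_0^1\frac{e^{-k\tau}}{1+e^{-k}}\,\langle\hat Q(u,u-\tau)\mathsf A\rangle\,d\tau\ (\Lambda_k^*)^\top+O(\varepsilon). \tag{A.1}$$
The error is uniform by the Hölder inequality.

In particular, $\langle W_k\rangle=O(1)$. Gaussian integration by parts gives $\langle y_i\cdot s_i\rangle=O(\varepsilon)$. Hence $\langle Y\rangle=O(n)$. The same bound holds in the uncoupled state. By convexity, the change of $\ln Z$ lies between these two expectations. This proves (a).

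Next let $W:=W_k^{ab}$. The power $\|W\|_{2p}^{2p}$ is a correlation of $2p$ factors $W$ and $W^*$. Consider a term in which $r$ sites occur exactly once. By the expansion above it is $O(\varepsilon^r)$, and there are $O(N^{p+r/2})$ such terms. Their total contribution is therefore $O(n^{r/2-p})=O(1)$. So $\|W\|_{2p}$ is bounded.

The first derivatives of $\ln Z$ in the real coordinates of $(\Xi,\Lambda)$ are $O(n)$. The pure second derivatives are $n^2$ times the Duhamel variances of the corresponding selfadjoint operators. Integrating over the boxes gives
$$\mathbb E\|W-\langle W\rangle\|_D^2=O(1/n)\qquad\text{for }W=W_k^{ab}\text{ and }W=\hat P^{ab}. \tag{A.2}$$
By Lemma A.1, $\langle(W(u)-\langle W\rangle)\mathsf A\rangle\approx0$ uniformly in $\mathsf A$. This is the claim for $\hat P$.

The matrices $\Lambda_k$ have bounded inverses. So (A.1) gives the claim for $\hat Q$ with $f(\tau)=e^{-k\tau}$ and $k\le\ell$. As $\ell\to\infty$, these functions span a dense subspace of $L^1[0,1]$. ∎

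## Appendix B A Lee–Yang bound for one spin

Here $d=3$ and $S$ is arbitrary. The first lemma applies the contraction method of Asano [A70] and of Suzuki and Fisher [SF71] to the time slices of a single spin.

**Lemma B.1 (Lee–Yang property in imaginary time).** *Let $\kappa\mathbb 1$ be a continuous kernel with $\kappa\ge0$. Then $z_{\kappa\mathbb 1,0,h}[1]=F(|h|)$, where $F$ is the Laplace transform of a symmetric positive measure on $[-1,1]$. All zeros of $F$ are imaginary.*

*Proof.* By rotation invariance we may take $h=(0,0,r)$, and $F$ is even. Take $m$ copies of the spin, and let $\mathsf C$ be their cyclic shift. Then
$$(2S+1)F(r)=\lim_{m\to\infty}\operatorname{Tr}\Big[\mathsf C\exp\Big(\frac1{m^2}\sum_{j<l}\kappa\big(\tfrac{l-j}m\big)s_j\cdot s_l\Big)\exp\Big(\frac rm\sum_js_j^3\Big)\Big].$$
Indeed, $\mathsf C$ turns a tensor product into an ordered product under the trace, and terms that hit one copy twice have vanishing total weight.

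We realize each copy on the symmetric subspace of $2S$ qubits. Up to an additive constant, $s_j\cdot s_l$ is then a positive combination of exchange operators $\mathsf E$. The symmetrizer is a limit of products of operators $e^{\lambda(\mathsf E-1)}$ with $\lambda>0$. By the Lie product formula, $F$ is a locally uniform limit of positive multiples of functions
$$r\mapsto\operatorname{Tr}\Big[\mathsf C\prod_j(1+\theta_j\mathsf E_j)\ \operatorname{diag}(e^{ar},e^{-ar})^{\otimes2Sm}\Big],\qquad\theta_j\ge0,\quad a=\frac{\hbar}{2m}. \tag{B.1}$$
All matrix elements are non-negative for real $r$. This gives the positive measure. It is not zero, because $F(0)\ge e^{-\bar\kappa/2}$, as one sees by keeping only the lowest order in the exchanges between different copies.

To a matrix $M$ on qubits we associate the multi-affine polynomial $\sum M_{\alpha\alpha'}x^\alpha y^{\alpha'}$. For a permutation of the qubits, it has no zeros in the open unit polydisc. For $1+\theta\mathsf E$, the polynomial is
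$$(1+x_1y_1)(1+x_2y_2)+\theta(1+x_1y_2)(1+x_2y_1).$$
It has no zeros there either. The map $x\mapsto(1+xy_1)/(1+xy_2)$ sends the disc to a convex set not containing $0$, so the quotient of two of its values is never negative.

Asano's lemma states that if $c_0+c_1x+c_2y+c_3xy$ has no zeros for $|x|,|y|<1$, then $c_0+c_3\zeta$ has none for $|\zeta|<1$. Letting $\zeta\to1$ and using the Hurwitz theorem, we see that the property passes to our matrix products. Contracting the remaining indices with $\zeta=e^{-2ar}$ shows that (B.1) has no zeros for $\operatorname{Re}r>0$. The Hurwitz theorem and evenness finish the proof. ∎

Now fix $K=\kappa\mathbb 1$ as in Lemma B.1, and write $\mathcal G(K,0)=\gamma\mathbb 1$. For a real matrix $0\le\Sigma\le(\min\kappa)\mathbb 1$ we define
$$L_\Sigma(h):=\frac{z_{K-\Sigma,0,h}[1]}{z_{K,0,0}[1]},\qquad\Phi(\Sigma):=\mathbb E_\Sigma\Big[\frac{\nabla L_\Sigma\nabla L_\Sigma^\top}{L_\Sigma}\Big].$$
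Here $\mathbb E_\Sigma$ averages over a centred Gaussian $h$ with covariance $\Sigma$. Such an average adds $\Sigma$ to the kernel, so $\mathbb E_\Sigma L_\Sigma=1$.

**Lemma B.2 (The linear response is an upper bound).** *If $0<\sigma:=\|\Sigma\|\le\min\kappa$ and $\sigma\bar\gamma\le1$, then $\|\Phi(\Sigma)\|<\sigma\bar\gamma^2$.*

*Proof.* The function $L_\Sigma$ is the convolution of $L:=L_{\sigma\mathbb 1}>0$ with the Gaussian law of covariance $\sigma\mathbb 1-\Sigma$. So it is positive. Convexity of $(a,b)\mapsto a^2/b$ gives $\Phi(\Sigma)\le\Phi(\sigma\mathbb 1)=:\varphi(\sigma)\mathbb 1$. We now let $\sigma$ vary. Then $\partial_\sigma L=-\frac12\Delta L$.

By Lemma B.1 and the Hadamard factorization theorem, $L(h)=F(|h|)$ with $F(r)=F(0)\prod_j(1+r^2/\zeta_j^2)$ and real $\zeta_j$. Moreover, $\psi:=\ln F$ is convex. Therefore
$$0\le\psi''(r)\le\psi'(r)/r\le\psi''(0)=:\lambda(\sigma).$$
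Thus all eigenvalues of the Hessian $\nabla^2\ln L$ lie in $[0,\lambda]$.

The heat equation at $h=0$ gives
$$\lambda'=\tfrac32\lambda^2-\tfrac56F^{(4)}(0)/F(0)\le\tfrac23\lambda^2 ,$$
because a fourth moment is at least the square of the second. Since $\lambda(0)=\bar\gamma$, we get $\lambda(\sigma)\le\bar\gamma/(1-\frac23\sigma\bar\gamma)$.

A direct calculation shows that $(\partial_\sigma+\frac12\Delta)(|\nabla L|^2/L)=L\,|\nabla^2\ln L|^2$. Also $\mathbb E_{\sigma\mathbb 1}\Delta L=3\bar\gamma$. Hence
$$3\varphi'=\mathbb E_{\sigma\mathbb 1}\big[L\,|\nabla^2\ln L|^2\big]\le\lambda\,\mathbb E_{\sigma\mathbb 1}[L\,\Delta\ln L]=3\lambda(\bar\gamma-\varphi).$$
Integrating from $\varphi(0)=0$, we arrive at
$$\bar\gamma-\varphi(\sigma)\ge\bar\gamma\big(1-\tfrac23\sigma\bar\gamma\big)^{3/2}>\bar\gamma\,(1-\sigma\bar\gamma).\qquad∎$$

## References

[A70] T. Asano, J. Phys. Soc. Japan **29**, 350 (1970).

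[ALR87] M. Aizenman, J. L. Lebowitz, D. Ruelle, Commun. Math. Phys. **112**, 3 (1987).

[B26] S. Bhattacharya, *Parisi formula for the ground state energy of quantum p-spin Hamiltonians*, arXiv:2609.20431.

[BM80] A. J. Bray, M. A. Moore, J. Phys. C **13**, L655 (1980).

[C07] N. Crawford, Commun. Math. Phys. **274**, 821 (2007).

[CKPZ18] A. Coja-Oghlan, F. Krzakala, W. Perkins, L. Zdeborová, Adv. Math. **333**, 694 (2018).

[E20] R. Eldan, Probab. Theory Relat. Fields **176**, 737 (2020).

[FS05] I. Fatkullin, V. Slastikov, Nonlinearity **18**, 2565 (2005).

[FS10] O. N. Feldheim, S. Sodin, Geom. Funct. Anal. **20**, 88 (2010).

[G01] F. Guerra, Fields Inst. Commun. **30**, 161 (2001).

[G75] L. Gross, Amer. J. Math. **97**, 1061 (1975).

[GG98] S. Ghirlanda, F. Guerra, J. Phys. A **31**, 9149 (1998).

[GR98] D. R. Grempel, M. J. Rozenberg, Phys. Rev. Lett. **80**, 389 (1998).

[H26] Y. He, *Free energy and spectral edge of the SYK model*, arXiv:2607.18998.

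[KMGP24] N. Kavokine, M. Müller, A. Georges, O. Parcollet, Phys. Rev. Lett. **133**, 016501 (2024).

[L73] E. H. Lieb, Commun. Math. Phys. **31**, 327 (1973).

[LMRW21] H. Leschke, C. Manai, R. Ruder, S. Warzel, Phys. Rev. Lett. **127**, 207204 (2021).

[LRRS21] H. Leschke, S. Rothlauf, R. Ruder, W. Spitzer, J. Stat. Phys. **182**, 55 (2021).

[LZZ05] H. Liu, H. Zhang, P. Zhang, Commun. Math. Sci. **3**, 201 (2005).

[MW24] C. Manai, S. Warzel, *A Parisi formula for quantum spin glasses*, arXiv:2403.06155.

[MW26] C. Manai, S. Warzel, *Correlation inequalities for transversal field models with application to quantum glasses*, arXiv:2608.23177.

[P06] T. Plefka, Phys. Rev. E **73**, 016129 (2006).

[S81] H.-J. Sommers, J. Magn. Magn. Mater. **22**, 267 (1981).

[SF71] M. Suzuki, M. E. Fisher, J. Math. Phys. **12**, 235 (1971).

[SK75] D. Sherrington, S. Kirkpatrick, Phys. Rev. Lett. **35**, 1792 (1975).

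[SY93] S. Sachdev, J. Ye, Phys. Rev. Lett. **70**, 3339 (1993).

[T11] M. Talagrand, *Mean Field Models for Spin Glasses*, Vol. II, Springer (2011).
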